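# The Capacity of MIMO Systems with Finite Rate Channel State Feedback and the Optimality of the Power On/Off Strategy

Claude

*Autonomous unpublished manuscript*

**Abstract.** The capacity of a Rayleigh fading MIMO channel with finite rate feedback is the value of an optimization over codebooks of input covariance matrices. We solve this problem in closed form over a wide range of feedback rates, for $n$ transmit and $m$ receive antennas with $n\ge(1+\delta)m$. Let $\rho$ be the SNR and $B$ the number of feedback nats. If
$$Km^2(1+1/\rho)\le B\le m(n-m)\bigl(2\ln(n\rho/m)-K\bigr),$$
where $K$ depends only on $\delta$, our formula gives the total capacity up to $O(\ln(2m)/m)$ nats. The power on/off strategy with $m$ on-beams and a random codebook attains the capacity with the same accuracy. The upper end of the range is sharp up to the value of $K$: beyond it, every on/off strategy loses a rate proportional to $m$. For arbitrary $B$, we prove an extremal inequality for rectangular Schur polynomials. It shows that on/off strategies are within $O(\ln(2m))$ nats of capacity at high SNR or with many transmit antennas, and it gives a closed form for the high SNR capacity at every feedback rate.

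## I. Introduction

A transmitter that knows a MIMO channel perfectly should use water filling [1]. If it receives only $B$ nats per fading block, the best it can do is to use a covariance matrix selected by the receiver from a codebook of size $e^B$ [2]. The optimal codebook, and the rate it achieves, have remained unknown.

Dai, Liu, Lau and Rider [3] asked how much such feedback is worth and how it should be used. To make the problem tractable, they restricted attention to the *power on/off strategy*, in which every covariance matrix is a fixed multiple of a projection. They approximated its rate and gave numerical evidence that a constant number of on-beams is nearly optimal.

Most analyses of multi-stream precoding make the same restriction [4], [5], [6]. They rest on small-ball estimates on the Grassmann manifold or on high resolution approximations. For more general covariance codebooks, [7] and [8] bound the rate at which the loss decays as $B\to\infty$. Exact large system limits are known for a single beam [9], [10]. For precoders whose rank grows with the array, Santipach and Honig [9] used a Gaussian approximation and left the optimality of random vector quantization open. To our knowledge, no matching converse over all covariance codebooks has been published for multi-stream transmission.

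This paper gives such a converse. Its results are as follows.

- **Capacity formula (Theorem 1).** In the range of $B$ stated in the abstract, the capacity equals the rate of perfect beamforming on $m$ beams, minus an elementary distortion-rate function. The error tends to zero as $m$ grows, without normalization by $m$. The range is nonempty for every SNR once $n/m$ is large, and for every ratio $n/m>1$ once the SNR is large. In this range, power on/off with a random codebook is optimal among all strategies, up to the same error.
- **All feedback rates (Theorems 2 and 3).** Determinant moments are maximized by power allocations that are on/off except for one beam. This gives bounds with explicit constants for all $n>m$, all SNRs and all $B$.
- **The end of optimality (Theorem 4).** On/off strategies become strictly suboptimal when $B/(m(n-m))$ exceeds $2\ln(n\rho/m)$ by a constant.

We use exponential tilting and random coding as in classical rate-distortion theory [11]. The new part is the optimization over power allocations. It uses total positivity in Theorem 1 and a planar maximum principle in Theorem 2.

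Section II gives the model and the facts that we quote. Section III states the capacity formula, and Section IV treats arbitrary feedback rates. Section V compares power on/off with general codebooks at very high rates. Section VI concludes, and the longer proofs are in the Appendix.

## II. Preliminaries

Logarithms are natural. We write $\|\cdot\|$ for the operator norm and $\|\cdot\|_F$ for the Frobenius norm. An $n\times s$ *isometry* is a matrix $Q$ with $Q^\dagger Q=I$. The notation $\mathrm E[X;\mathcal A]$ means $\mathrm E[X1_{\mathcal A}]$.

### A. System Model and the Design Problem

The channel matrix $H\in\mathbb C^{m\times n}$ has independent $\mathcal{CN}(0,1)$ entries and is known to the receiver. The noise has identity covariance. Throughout, $\nu=n-m\ge1$. An input with covariance $\Sigma$ carries
$$f(H,\Sigma)=\ln\det(I+H\Sigma H^\dagger).$$

**Problem 1.** Choose at most $e^B$ positive semidefinite matrices $\Sigma_i$ and a feedback function $\varphi$ to maximize $\mathrm Ef(H,\Sigma_{\varphi(H)})$, subject to $\mathrm E\operatorname{tr}\Sigma_{\varphi(H)}\le\rho$.

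The supremum is the capacity $C(B,\rho)$ [2]. Let $C_{\rm on}(B,\rho)$ be the supremum when $\Sigma_i=(\rho/s)Q_iQ_i^\dagger$ for isometries $Q_i$ of one common rank $s$. This is power on/off with a constant number of on-beams. Let $\widehat C_{\rm on}$ be the least concave majorant of $C_{\rm on}$ in $\rho$. It corresponds to time sharing between two such codebooks.

Write $H=OW^{1/2}U^\dagger$, where $O$ is unitary and $W=\operatorname{diag}(w_1\ge\dots\ge w_m)$. The $n\times m$ isometry $U$ is uniform and independent of $(O,W)$. Put
$$P=\frac\rho m,\qquad S=nP,\qquad M=(I+PW)^{-1},\qquad L=\ln\det\bigl(I+(PW)^{-1}\bigr).$$
Perfect beamforming on $m$ beams of equal power has rate $C_{\rm bf}=\mathrm E\ln\det(I+PW)$.

### B. Random Matrix Theory

Assume $n\ge(1+\delta)m$. The constant $c>0$ and the constants implied by $\lesssim$, $\asymp$ and $O(\cdot)$ depend only on $\delta$.

**(R1)** There are constants $\alpha_1,\alpha_2>0$ such that the events
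$$\mathcal G_0=\{\alpha_1n\le w_m\le w_1\le\alpha_2n\},\qquad \mathcal G=\mathcal G_0\cap\{w_1-w_m\le\alpha_2\sqrt{mn}\}$$
fail with probabilities $O(e^{-cn})$ and $O(e^{-cm})$, respectively. These are the standard bounds on extreme singular values [12, Ch. 6].

**(R2)** Each diagonal entry of $(HH^\dagger)^{-1}$ is the reciprocal of a Gamma$(\nu+1)$ variable. Hence $\mathrm E\operatorname{tr}W^{-1}=m/\nu$ for all $n>m$. By Hölder's inequality, $\mathrm E[\operatorname{tr}W^{-1};\mathcal A]\lesssim(m/n)\Pr(\mathcal A)^{1/3}$ for every event $\mathcal A$. With (R1), this gives $\mathrm E[1/w_m]\lesssim1/n$.

**(R3)** If $X$ is $\operatorname{tr}M$ or $L$, then
$$\mathrm E[X;\mathcal A]\lesssim\frac mS\Pr(\mathcal A)^{1/3},\qquad \mathrm E[(X-\mathrm EX)^2;\mathcal G_0]\lesssim\frac m{nS^2}.$$
Indeed, $X=\sum_ig(w_i)$ with $0\le g(w)\le1/(Pw)$ and $|g'(w)|\le1/(Pw^2)$. The first bound is then (R2). For the second, replace $g$ by the continuous function that agrees with it on $[\alpha_1n,\alpha_2n]$ and is constant on either side. Apply the Gaussian Poincaré inequality, and note that the replacement changes the mean by $O(me^{-cn}/S)$.

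**(R4)** If $V$ is Haar distributed on $\mathrm U(m)$ and $g$ is $\ell$-Lipschitz for $\|\cdot\|_F$, then $\ln\mathrm Ee^{g(V)-\mathrm Eg(V)}\le3\ell^2/m$. This is Herbst's argument applied to the logarithmic Sobolev inequality of [13].

### C. Unitary Integrals

Define, for real $k\ge0$,
$$\lambda(k)=\sum_h\ln\Bigl(1+\frac kh\Bigr).$$
Here and below, $\sum_h$ runs over the $m\nu$ numbers $h=i+j-1$ with $1\le i\le m$ and $1\le j\le\nu$, counted with multiplicity.

**(U1)** For $a,b\in[0,\infty)^p$ and $k>0$, let
$$\Phi_k(a,b)=\int_{\mathrm U(p)}\det\bigl(I+\operatorname{diag}(a)V\operatorname{diag}(b)V^\dagger\bigr)^kdV.$$
Put $\Delta(a)=\prod_{i<j}(a_i-a_j)$. When the entries are distinct, the Gross–Richards formula [14] reads
$$\Phi_k(a,b)=\frac{\det\bigl[(1+a_ib_j)^{k+p-1}\bigr]}{\Delta(a)\Delta(b)\prod_{l=0}^{p-1}\binom{k+p-1}{l}}.$$
If $\Sigma$ has eigenvalues $\sigma\in[0,\infty)^n$, then $\mathrm E[e^{kf(H,\Sigma)}\mid O,W]=\Phi_k(w,\sigma)$, where $w$ is padded with $\nu$ zeros.

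**(U2)** For an integer $k\ge0$, the $\nu\times m$ corner $Z$ of a Haar matrix in $\mathrm U(n+k)$ has density proportional to $\det(I-Z^\dagger Z)^k$ on the ball $\{Z^\dagger Z<I\}$ [15]. For $k=0$, the variable $\xi=\ln\det(I-Z^\dagger Z)$ is a sum of logarithms of independent Beta$(i,\nu)$ variables, $1\le i\le m$. In particular, $\mathrm Ee^{\kappa\xi}=e^{-\lambda(\kappa)}$ for real $\kappa\ge0$.

**(U3)** Let $s_{k,l}(x)$ be the Schur polynomial in $n$ variables whose shape has $l$ rows of length $k$. If $X\ge0$ has eigenvalues $x$, then for integers $k\ge0$,
$$\mathrm E\det(U^\dagger XU)^k=\frac{s_{k,m}(x)}{s_{k,m}(1,\dots,1)}=e^{-\lambda(k)}s_{k,m}(x).$$
This follows from Schur's lemma, because the integrand is a matrix coefficient at a highest weight vector. Kirillov's identity [16] states that
$$s_{k,l}^2=s_{k+1,l}\,s_{k-1,l}+s_{k,l+1}\,s_{k,l-1}\qquad(k\ge1,\ 1\le l<n).\tag{1}$$

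## III. The Capacity Formula

### A. Statement

Define the function $D$ parametrically, for $k\ge0$, by
$$R(k)=\sum_h\Bigl[\ln\Bigl(1+\frac kh\Bigr)-\frac k{k+h}\Bigr],\qquad D(R(k))=\sum_h\frac1{k+h}.\tag{2}$$
Thus $R=\lambda-k\lambda'$ and $D(R(k))=\lambda'(k)$. The function $R$ increases from $0$ to $\infty$.

**Theorem 1.** *For every $\delta>0$ there is a constant $K$ with the following property. Suppose that $n\ge(1+\delta)m$ and*
$$Km^2\Bigl(1+\frac1\rho\Bigr)\le B\le m\nu\,(2\ln S-K).\tag{3}$$
*Put*
$$\Psi=C_{\rm bf}-D\bigl(B+\nu\,\mathrm EL\bigr).$$
*Then*
$$\Psi-\frac{K\ln(2m)}m\le C_{\rm on}(B,\rho)\le C(B,\rho)\le\Psi+\frac Km.$$
*The lower bound holds for the average rate of $\lfloor e^B\rfloor$ independent, uniformly distributed beamforming matrices of rank $m$.*

*Proof:* See Appendices A–C.

The SNR enters the quantization loss only through $\nu\,\mathrm EL$, which acts as additional feedback. For large $R$, (2) gives
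$$D(R)\sim\frac{m\nu}{e\bar h}\,e^{-R/(m\nu)},$$
where $\bar h$ is the geometric mean of the numbers $h$. This recovers the exponent of the approximation in [3]. The theorem also answers the question of [9] in the range (3), with the rank optimized: random vector quantization is optimal, even against unequal powers and varying ranks.

### B. Two Inequalities for the Power Allocation

The converse reduces to maximizing $\Phi_k(w,\sigma)$, with a linear price on power, over $\sigma_1\ge\dots\ge\sigma_n\ge0$. Two lemmas show that beams beyond the $m$th do not repay their power. The first handles strong extra beams.

**Lemma 1.** *Replacing $\sigma_{m+1}$ by $0$ divides $\Phi_k(w,\sigma)$ by at most $\binom{k+m}m$.*

*Proof:* Assume $\sigma_{m+1}>0$, and take $\Sigma$ diagonal. Condition on the last $\nu-1$ columns of $W^{1/2}U^\dagger$. The first $m+1$ columns then form a matrix $G_1U_1^\dagger$, where $G_1$ is fixed and invertible and $U_1$ is a uniform $(m+1)\times m$ isometry. Up to a factor independent of $\sigma_1,\dots,\sigma_{m+1}$, the determinant is $\det(A+T)$. Here $A>0$ is fixed and $T=U_1^\dagger\operatorname{diag}(\sigma_1,\dots,\sigma_{m+1})U_1$.

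The law of $T$ is unitarily invariant. So $\mathrm E\det(A+T)^k=\mathrm Eg(t)$, where $t$ lists the eigenvalues of $T$ and
$$g(t)=\int\det\bigl(A+V\operatorname{diag}(t)V^\dagger\bigr)^kdV.$$
The determinant is affine in each $t_i$, with nonnegative coefficients. Hence, for $t\le\sigma'=(\sigma_1,\dots,\sigma_m)$,
$$g(\sigma')\prod_i(t_i/\sigma_i)^k\le g(t)\le g(\sigma').$$
By interlacing, $t\le\sigma'$ both before and after the replacement. After it, $\prod_it_i/\sigma_i$ is the squared modulus of an $m\times m$ minor of $U_1$. This is a Beta$(1,m)$ variable, whose $k$th moment is $1/\binom{k+m}m$. ∎

The second lemma handles weak extra beams.

**Lemma 2.** *If $\sigma_m>\sigma_{m+1}$ and $\sigma'=(\sigma_1,\dots,\sigma_m)$, then*
$$\Phi_k(w,\sigma)\le\frac{e^{-\lambda(k)}\,\Phi_{k+\nu}(w,\sigma')}{(\det W)^\nu\prod_{i\le m<j}(\sigma_i-\sigma_j)},$$
*where the integral on the right is over $\mathrm U(m)$.*

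*Proof:* First let $w,\sigma\in(0,\infty)^n$ be strictly decreasing, and put $q=k+n-1$. By (U1), every minor of $[(1+w_i\sigma_j)^q]$ is positive. Fischer's inequality for totally positive matrices [17, Ch. 1] bounds its determinant by the product of the determinants of its diagonal blocks of sizes $m$ and $\nu$.

Apply (U1) to all three determinants. Let $w',\sigma'$ denote the first $m$ entries and $w'',\sigma''$ the remaining ones. We obtain
$$\Phi_k(w,\sigma)\le\frac{\Phi_{k+\nu}(w',\sigma')\,\Phi_{k+m}(w'',\sigma'')}{\prod_{i\le m<j}(w_i-w_j)(\sigma_i-\sigma_j)}\ \prod_{l=0}^{m-1}\frac{\binom ql}{\binom q{l+\nu}}.$$
The last product equals $\prod_hh/(k+h)=e^{-\lambda(k)}$. Now let $w''\to0$, so that $\Phi_{k+m}(w'',\sigma'')\to1$, and use continuity in $\sigma$. ∎

## IV. Power On/Off Strategy at Arbitrary Feedback Rates

For small $B$ it can pay to turn on more than $m$ beams, or fewer, and a different method is needed. We first solve the problem for channels with equal singular values.

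### A. An Extremal Inequality

For $X\ge0$ of size $n$ with eigenvalues $x$, define
$$F(X)=F(x)=\inf_{k\in\{1,2,\dots\}}\frac{B+\ln\mathrm E\det(U^\dagger XU)^k}{k}.$$
The next lemma gives the operational meaning of $F$.

**Lemma 3.** *Consider matrices $X,X_i\ge0$ of rank at least $m$.*

*(i) Any collection of at most $e^B$ matrices $X_i$ satisfies $\mathrm E\max_i\bigl[\ln\det(U^\dagger X_iU)-F(X_i)\bigr]\le1$.*

*(ii) If $X_1,\dots,X_{\lfloor e^B\rfloor}$ are independent Haar rotations of $X$, then*
$$\mathrm E\max_i\ln\det(U^\dagger X_iU)\ge F(X)-4\ln(m+1)-6.$$

*Proof:* See Appendix E.

Fix $a\ge0$ and $x\in[a,\infty)^n$. For $\theta\in[1,n]$, let $x^\theta\in\mathbb R^n$ be the vector
$$x^\theta=(a,\dots,a)+\frac{\sum_ix_i-na}{\theta}\,\bigl(\underbrace{1,\dots,1}_{\lfloor\theta\rfloor},\ \theta-\lfloor\theta\rfloor,\ 0,\dots,0\bigr).$$
It has the same sum as $x$. Above the floor $a$, it is on/off except for one entry.

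**Theorem 2.** *For every $n>m$, $B\ge0$ and $x\in[a,\infty)^n$, there is $\theta\in[1,n]$ with $F(x)\le F(x^\theta)$.*

*Proof:* See Appendix D.

The idea is to vary both sides of the rectangle. By (1), the function $(k,l)\mapsto\ln\bigl(s_{k,l}(x)/s_{k,l}(x^\theta)\bigr)$ obeys a maximum principle on a planar lattice. This restricts where it can be positive. For $m=1$, related extremal problems for weighted sums of Gamma variables are treated by other methods in [18] and [19].

### B. Consequences for the Rayleigh Channel

Let $\lambda_s$ be $\lambda$ with $n$ replaced by $s$, so that $\lambda_m=0$ and $\lambda_n=\lambda$. Put
$$\Omega=\mathrm E\ln\det(\rho W)+\max_{m\le s\le n}\Bigl[\inf_{k\in\{1,2,\dots\}}\frac{B+\lambda_s(k)-\lambda_n(k)}k-m\ln s\Bigr].$$

**Theorem 3.** *For all $n>m\ge1$, $B\ge0$ and $\rho>0$,*
$$C\le\widehat C_{\rm on}+4\ln(m+1)+9+2m\sqrt{m/\nu},\tag{4}$$
$$\Omega-4\ln(m+1)-6\le C_{\rm on}\le C\le\Omega+3+m\ln\Bigl(1+\frac{n\,\mathrm E[1/w_m]}\rho\Bigr).\tag{5}$$

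*Proof:* Let $\Pi_s$ be a projection of rank $s$. In Theorem 2, take $s=\lceil\theta\rceil$ and $t=\sum_ix_i-na$. Then $\operatorname{diag}(x^\theta)\le aI+(t/\theta)\Pi_s$ for a suitable $\Pi_s$. Reducing $t/\theta$ to $t/s$ lowers the log-determinant by at most $s\ln(s/\theta)\le2\ln2$. Therefore
$$F(x)\le\max_sF\bigl(aI+(t/s)\Pi_s\bigr)+2\ln2.\tag{6}$$

*Proof of (4).* The derivative of $f$ with respect to $\ln w_i$ lies in $[0,1]$. Hence, for every $\Sigma$,
$$\bigl|f(H,\Sigma)-\ln\det\bigl(U^\dagger(I+n\Sigma)U\bigr)\bigr|\le\sum_i|\ln(w_i/n)|.$$
Since $\ln^2u\le u-2+1/u$, (R2) and the Cauchy–Schwarz inequality bound the mean of the right side by $m\sqrt{m/\nu}$.

Apply Lemma 3(i) to $X_i=I+n\Sigma_i$. Then apply (6) with $a=1$, and Lemma 3(ii). The rate of any codebook is at most
$$\mathrm E\,C_{\rm on}(B,\operatorname{tr}\Sigma_{\varphi(H)})+4\ln(m+1)+7+2\ln2+2m\sqrt{m/\nu}.$$
Jensen's inequality gives (4).

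*Proof of (5).* We have
$$\ln\det(U^\dagger\Sigma U)\le f(H,\Sigma)-\ln\det W\le\ln\det\bigl(U^\dagger(\Sigma+w_m^{-1}I)U\bigr).$$
By (U3), the bracket in $\Omega$ equals $F(\Pi_s/s)$, and $F(\Pi_s/s)=-\infty$ for $s<m$. The left inequality and Lemma 3(ii) give the lower bound.

For the upper bound, condition on $(O,W)$ and apply Lemma 3(i) to $X_i=\Sigma_i+w_m^{-1}I$. By (6) with $a=0$,
$$F(X_i)\le m\ln(\operatorname{tr}\Sigma_i+n/w_m)+\max_sF(\Pi_s/s)+2\ln2.$$
Take expectations and use Jensen's inequality. ∎

**Corollary 1.** *If $n\ge(1+\delta)m$, then uniformly in $B$,*
$$C-C_{\rm on}\lesssim\ln(2m)+m/\rho,\qquad C-\widehat C_{\rm on}\lesssim\ln(2m)+m\sqrt{m/n}.$$

*Proof:* Combine Theorem 3 with (R2). ∎

In particular, the gap is $O(\ln(2m))$ at every feedback rate when $\rho\ge m$. With time sharing, it is $O(\ln(2m))$ at every feedback rate and every SNR when $n\ge m^3$.

## V. Performance Comparison

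With unlimited feedback, water filling beats equal powers. The next theorem shows that this advantage appears within a constant of the upper end of (3).

Let $C_{\rm on}^*(\rho)$ be the best rate, under the average power constraint, of strategies whose covariance is always a multiple of a projection. The transmitter may know $H$ perfectly, and both the rank and the multiple may depend on $H$. Thus $C_{\rm on}^*\ge\widehat C_{\rm on}$.

**Theorem 4.** *For every $\tau>1$ there is a constant $K_1$ with the following property. Fix $\rho\ge K_1$, and let $m\to\infty$ with $n/m\to\tau$ and $B\ge m\nu(2\ln S+K_1)$. Then*
$$\liminf\frac{C(B,\rho)-C_{\rm on}^*(\rho)}m\ge\frac1{K_1\rho^2}.$$

*Proof:* See Appendix F.

Theorems 1 and 4 locate the transition at $B=m\nu\,(2\ln S+O(1))$. Throughout the range (3), all the feedback should be spent on the channel's row space. Above the transition, some of it must be spent on the power allocation within that space.

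## VI. Conclusions

In the range (3), the capacity with finite rate feedback has a closed form, and the power on/off strategy proposed in [3] attains it up to a vanishing error. At every feedback rate, on/off strategies are nearly optimal when the SNR or the antenna ratio is large.

Some questions remain. We have not computed the constant $K$. Outside (3), at fixed SNR and fixed antenna ratio, our bounds leave a gap proportional to $m$. The case $n\le m$ is not treated.

## Appendix

### A. The Parameters in Theorem 1

Define $k$ by $R(k)=B+\nu\,\mathrm EL$, and put $k'=k+\nu$. Let $\varepsilon>0$ be a small constant depending only on $\delta$. It is chosen to satisfy the finitely many requirements below, and no implied constant depends on it. We claim that, for large $K$,
$$k\ge m/\varepsilon,\qquad S\ge1/\varepsilon,\qquad k'\le\varepsilon kS,\qquad k'^2\le\varepsilon knS^2.\tag{7}$$

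Let $v(\kappa)=-\lambda''(\kappa)=\sum_h(\kappa+h)^{-2}$. Then $v(\kappa)\le m/\kappa$, so $R'(\kappa)=\kappa v(\kappa)\le m$. Hence $k\ge B/m\ge Km(1+1/\rho)$, and therefore $kS\ge Kn$. Also, (3) forces $S\ge e^{K/2}$. These facts give the first three claims.

Next, $R(k)\ge m\nu(\ln(k/n)-1)$, and $\mathrm EL\le m$ by (R3). So (3) gives $k\le e^{2-K}nS^2$. Together with $k'^2\le2k^2+2n^2$, this proves the last claim.

Finally, put $\Gamma=m\min(k,n)$. Summing the series for $v$ gives
$$v(\kappa)\asymp\Gamma/k^2\qquad(k/2\le\kappa\le2k).\tag{8}$$

### B. Proof of the Upper Bound in Theorem 1

Let $\mu=\mathrm E\operatorname{tr}M/m$, so that $\mu\lesssim1/S$. Put $\beta=k'\mu/k$ and $b=(1-\beta)k$. By (7), we may assume $\beta\le1/40$. For $x\in[0,\infty)^n$, set
$$\Lambda(x)=\ln\Phi_k(w,Px)-b\sum_jx_j.$$

Condition on $(O,W)$. Bound the maximum over codewords by a sum of exponentials, and use Jensen's inequality:
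$$\mathrm E\Bigl[kf(H,\Sigma_\varphi)-\frac bP\operatorname{tr}\Sigma_\varphi\Bigm|O,W\Bigr]\le B+\sup_x\Lambda(x).$$
The power constraint then gives
$$kC\le B+bm+\mathrm E\sup_x\Lambda(x).\tag{9}$$

*Step 1: reduction to $m$ beams.* Sort $x$ in decreasing order. By (7), $\ln\binom{k+m}m\le b/20$. So, by Lemma 1, setting $x_{m+1}$ to zero cannot decrease $\Lambda$ when $x_{m+1}>1/20$. After repeating this and re-sorting, we may assume $x_j\le1/20$ for all $j>m$.

For $i\le m$, put $x_i'=\max(x_i,1/10)$, and let $X'=\operatorname{diag}(x_i')$. Replacing $x_i$ by $x_i'$ can only increase $\Phi_k$. Apply Lemma 2 after this replacement. Since $x_j/x_i'\le1/2$,
$$-\sum_{i\le m<j}\ln(1-x_j/x_i')\le20m\sum_{j>m}x_j\le b\sum_{j>m}x_j.$$
The entries with $j>m$ therefore drop out.

Put $Y=X'^{-1}-I=\operatorname{diag}(y_i)$, so that $|y_i|\le9$. For $V\in\mathrm U(m)$,
$$\det(I+PWVX'V^\dagger)=\det(PW)\,\det X'\,\det\bigl(I+(PW)^{-1}V(I+Y)V^\dagger\bigr).$$
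By concavity of $\ln\det$, the logarithm of the last factor is at most $L+\operatorname{tr}(MVYV^\dagger)$. Collecting terms,
$$\Lambda(x)+bm\le k\ln\det(I+PW)+\nu L-\lambda(k)+\Theta,\tag{10}$$
where
$$\Theta=\sum_{i\le m}\bigl[k\ln x_i'-b(x_i-1)\bigr]+\ln\mathrm E_V\exp\bigl(k'\operatorname{tr}(MVYV^\dagger)\bigr).$$

*Step 2: equal powers.* For $x\ge0$, $x'=\max(x,1/10)$ and $y=1/x'-1$, we claim that
$$\ln x'-(1-\beta)(x-1)+\beta y\le-y^2/400.$$
If $x<1/10$, the left side is at most $-\ln10+1+9/40<-1$, while $y=9$. If $x\ge1/10$, the left side equals $-(x-1-\ln x)+\beta xy^2$. In this case $x-1-\ln x\ge(x-1)^2/(2\max(1,x))\ge xy^2/20$, which proves the claim. It follows that
$$\Theta\le-\frac k{400}\|Y\|_F^2+\ln\mathrm E_V\exp\bigl(k'\operatorname{tr}((M-\mu I)VYV^\dagger)\bigr).\tag{11}$$

Let $\bar\mu=\operatorname{tr}M/m$. On $\mathcal G$ we have $\|M-\bar\mu I\|\lesssim\sqrt{m/n}/S$. As a function of $V$, the exponent in (11) has Lipschitz constant at most $2k'\|M-\bar\mu I\|\,\|Y\|_F$. By (R4) and the last inequality of (7), its fluctuation contributes at most $k\|Y\|_F^2/800$. Its mean is
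$$k'(\bar\mu-\mu)\operatorname{tr}Y\le\frac k{800}\|Y\|_F^2+\frac{200\,mk'^2(\bar\mu-\mu)^2}k.$$
Thus, uniformly in $x$,
$$\frac\Theta k\le\frac{200k'^2}{k^2m}(\operatorname{tr}M-\mathrm E\operatorname{tr}M)^2\quad\text{on }\mathcal G.$$
Off $\mathcal G$, (11) gives $\Theta/k\le9(k'/k)(\operatorname{tr}M+m\mu)$. By (R1), (R3) and (7),
$$\mathrm E\sup_x\Theta/k\lesssim1/n+me^{-cm}\lesssim1/m.$$

Substituting (10) into (9) now yields
$$C\le C_{\rm bf}+\frac{R(k)-\lambda(k)}k+O(1/m)=\Psi+O(1/m).\qquad∎$$

### C. Proof of the Lower Bound in Theorem 1

Let $\Sigma_i=PQ_iQ_i^\dagger$, with $\lfloor e^B\rfloor$ independent uniform $n\times m$ isometries $Q_i$. Given $H$, we have $U^\dagger Q_iQ_i^\dagger U=I-Z_i^\dagger Z_i$, where the $Z_i$ are independent and uniform on the ball in (U2). Therefore
$$f(H,\Sigma_i)=\ln\det(I+PW)+\xi(Z_i'),\qquad Z_i'=Z_i(I-M)^{1/2},$$
where $\xi(Z)=\ln\det(I-Z^\dagger Z)$. Put $g=\max_i\xi(Z_i')+\lambda'(k)$. We must show that $\mathrm Eg\ge-O(\ln(2m)/m)$.

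*A fallback bound.* We always have $g\ge\xi(Z_1)+\lambda'(k)$. The mean of the right side is $-\sum_hk/(h(k+h))=-O(\Gamma)$, and its variance is $v(0)\le2m$. So its $L^2$ norm is $O(\Gamma)$. If $\Gamma$ is bounded by a constant, then so is $m$, and the proof is complete. We may therefore assume that $\Gamma$ is large.

*The probability of a good codeword.* Fix $W\in\mathcal G_0$ and $\kappa\in[k/2,2k]$. The map $Z\mapsto Z'$ multiplies volume by $\det(I-M)^\nu=e^{-\nu L}$. The image of the ball contains
$$\mathcal A=\{Z:\ I-Z^\dagger Z>\|M\|\,I\}.$$
Hence
$$\Pr\{\xi(Z')\ge t\}\ge e^{\nu L}\Pr\{\xi(Z)\ge t,\ Z\in\mathcal A\}.\tag{12}$$

Let $\Pr_\kappa$ have density $e^{\kappa\xi+\lambda(\kappa)}$ with respect to the uniform law. Under $\Pr_\kappa$, the variable $\xi$ has mean $-\lambda'(\kappa)$ and variance $v(\kappa)$. Its density is log-concave by (U2). A log-concave density of unit variance is bounded below by an absolute constant on a fixed interval around its mean [20, Sec. 5]. So (8) gives
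$$\Pr\nolimits_\kappa\{|\xi+\lambda'(\kappa)|\le1/\kappa\}\gtrsim\Gamma^{-1/2}.$$

We also claim that $\Pr_\kappa(\mathcal A^c)\lesssim e^{-ck}$. For integer $\kappa$, (U2) represents $I-Z^\dagger Z$ as
$$(G^\dagger G)^{-1/2}G_1^\dagger G_1(G^\dagger G)^{-1/2},$$
where $G$ is an $(n+\kappa)\times m$ Gaussian matrix and $G_1$ consists of its first $m+\kappa$ rows. By (R1), its least eigenvalue is at least $ck/k'$, except with probability $O(e^{-ck})$. On the other hand, $\|M\|\lesssim1/S\le\varepsilon k/k'$. This proves the claim for integers. For general $\kappa$, the density of $\Pr_\kappa$ with respect to $\Pr_{\lfloor\kappa\rfloor}$ has second moment at most $e^{v(\lfloor\kappa\rfloor)}\le e$, so the Cauchy–Schwarz inequality applies.

Since $\Gamma\le k^2$ and $k$ is large, $\Pr_\kappa(\mathcal A^c)$ is negligible compared with $\Gamma^{-1/2}$. Undoing the tilt in (12) gives
$$\Pr\{\xi(Z')\ge-\lambda'(\kappa)-1/\kappa\}\gtrsim\Gamma^{-1/2}e^{\nu L-R(\kappa)}.\tag{13}$$

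*The choice of $\kappa$.* Let $d=\nu(L-\mathrm EL)-2\ln\Gamma$. On $\mathcal G_0$,
$$|d|\lesssim\nu m/S+\ln\Gamma\le\varepsilon\Gamma+\ln\Gamma.$$
By (8), $R'\asymp\Gamma/k$ on $[k/2,2k]$. So there is $\kappa$ in this interval with
$$R(\kappa)=R(k)+d=B+\nu L-2\ln\Gamma.$$
By (13), some codeword satisfies the event there, except with probability $\exp(-c\Gamma^{3/2})\lesssim\Gamma^{-6}$. Call this outcome a success.

At $R(\kappa)$ we have $D'=-1/\kappa$ and $D''=1/(\kappa^3v(\kappa))\asymp1/(k\Gamma)$. Thus, on $\mathcal G_0$ and in case of success,
$$g\ge\frac dk-O\Bigl(\frac{d^2}{k\Gamma}+\frac1k\Bigr).$$
By (R1), (R3) and (7),
$$\mathrm E[d^2;\mathcal G_0]\lesssim\Gamma,\qquad \mathrm E[d;\mathcal G_0]\ge-2\ln\Gamma-O(kme^{-cn}).$$
Restricting further to success changes the latter expectation by $O(\Gamma^{-5})$.

On the remaining event, which has probability $O(e^{-cn}+\Gamma^{-6})$, use the fallback bound and the Cauchy–Schwarz inequality. As $m\le\Gamma\le n^2$, its contribution is at least $-O(1/m)$. Altogether,
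$$\mathrm Eg\ge-O\Bigl(\frac{\ln\Gamma}k+\frac1m\Bigr)\ge-O\Bigl(\frac{\ln(2m)}m\Bigr),$$
because $\Gamma\le k^2$ and $k\ge m$. Some deterministic codebook does at least as well as the average. ∎

### D. Proof of Theorem 2

It suffices to prove the theorem for $a>0$, with the infimum in $F$ restricted to $k\le\bar k$. Indeed, apply that case to $x+1/\bar k$ and $a+1/\bar k$. Let $\bar k\to\infty$ and take a limit point of $\theta$. Monotonicity and continuity of each fixed moment then give the general case.

Sort $x$ in decreasing order. Suppose, for a contradiction, that $F(x)>F(x^\theta)$ for every $\theta$.

*Step 1: a maximum principle.* On the lattice $\{k\ge0,\ 0\le l\le n\}$, put
$$u(k,l)=\ln\frac{s_{k,l}(x)}{s_{k,l}(x^\theta)},\qquad \pi_l=\sum_{i\le l}\ln\frac{x_i}{x_i^\theta}.$$
Then $u=0$ when $k=0$ or $l=0$, and $u(k,n)=k\pi_n$. Also $u(1,1)=0$, because the two vectors have equal sums. Each Schur polynomial lies between its leading monomial and $s_{k,l}(1,\dots,1)$ times that monomial. Hence $u(k,l)=k\pi_l+O(\ln(k+2))$, with a constant depending only on $n$.

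Call a vertex *interior* if $k\ge1$ and $1\le l<n$. At an interior vertex, (1) expresses $e^{2u(k,l)}$ as a strict convex combination of $e^{u(k+1,l)+u(k-1,l)}$ and $e^{u(k,l+1)+u(k,l-1)}$. So, for some $q\in(0,1)$ depending on the vertex,
$$2u(k,l)=q\bigl[u(k+1,l)+u(k-1,l)\bigr]+(1-q)\bigl[u(k,l+1)+u(k,l-1)\bigr].\tag{14}$$

This gives the following principle. *Let $\mathcal E$ be a set of vertices. Suppose that $u\ge0$ at the non-interior vertices of $\mathcal E$ and at the outside neighbors of $\mathcal E$. Suppose also that $\pi_l\ge0$ for every row $l$ that meets $\mathcal E$ infinitely often. Then $u\ge0$ on $\mathcal E$.*

To prove it, note that for $\eta>0$ the function $u+\eta k$ also satisfies (14) and attains its minimum on $\mathcal E$. A negative minimum would occur at an interior vertex and would spread to all its neighbors. It would then spread leftwards to $k=0$, which is impossible. Now let $\eta\to0$. The same principle holds for $-u$ and $-\pi_l$.

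*Step 2: lower and upper rows.* Ignoring zeros, the signs of $x_i-x_i^\theta$ form a block of plus signs, then a block of minus signs, then a block of plus signs. Some blocks may be empty. So $\pi_l$ starts at $\pi_0=0$, rises, falls, and rises again.

Some $\pi_l$ is negative. Otherwise, since $x\ne x^\theta$, summation by parts would give
$$0=\sum_i(x_i-x_i^\theta)>\sum_ix_i^\theta\ln(x_i/x_i^\theta)\ge0.$$
Thus $\{l:\pi_l<0\}$ is a nonempty interval. Call a row with $\pi_l>0$ *lower* or *upper* according to whether it lies below or above this interval. For $\theta=1$ the first block is empty, so there is no lower row. For $\theta=n$ the last block is empty, so there is no upper row.

*Step 3: each component of $\{u>0\}$ contains the tail of a row with $\pi_l>0$.* If the component meets row $n$, this is clear from $u(k,n)=k\pi_n$. Otherwise, the principle applied to $-u$ shows that the component meets some row with $\pi_l>0$ infinitely often. It then contains the tail of that row.

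*Step 4: no component contains the tails of both a lower row $l_1$ and an upper row $l_2$.* Suppose one does. It then contains a simple, doubly infinite path that arrives along row $l_1$ and leaves along row $l_2$. Let $\mathcal E$ consist of the vertices that can be joined to the column $k=0$ without meeting this path.

By the Jordan curve theorem, $\mathcal E$ has only finitely many vertices in rows $l_1,\dots,l_2$. For $l\le l_1$ and for $l\ge l_2$ we have $\pi_l\ge0$. The principle therefore gives $u\ge0$ on $\mathcal E$.

The vertex $(1,1)$ is not on the path, since $u(1,1)=0$, and it is adjacent to the column $k=0$. So it lies in $\mathcal E$. By (14), if $u$ vanishes at an interior vertex of $\mathcal E$, then it vanishes at all four neighbors, which therefore lie in $\mathcal E$. Hence $u$ vanishes at every interior vertex. This contradicts $\pi_{l_1}>0$.

*Step 5: varying $\theta$.* Let $\mathcal K(\theta)$ be the set of $k\le\bar k$ attaining the minimum in $F(x^\theta)$. Log-moments are convex in $k$, so $\mathcal K(\theta)$ is an interval of integers. Since $F(x)>F(x^\theta)$, (U3) gives $u(k,m)>0$ for all $k\in\mathcal K(\theta)$. These vertices therefore lie in a single component of $\{u>0\}$. By Steps 3 and 4, we can label $\theta$ as lower or upper, in exactly one way, according to the tails that this component contains.

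The label is locally constant. For $\theta'$ near $\theta$ we have $\mathcal K(\theta')\subseteq\mathcal K(\theta)$. A finite path from these vertices to the tail stays positive by continuity. The tail stays positive by the uniform estimate in Step 1. Its row stays on the same side of a fixed row with $\pi_l<0$.

So the label is constant on $[1,n]$. But by Step 2 it is upper at $\theta=1$ and lower at $\theta=n$, a contradiction. ∎

### E. Proof of Lemma 3

(i) By Chernoff's bound with $k\ge1$, the $i$th term exceeds $t>0$ with probability at most $e^{-B-t}$. Take a union bound and integrate over $t$.

(ii) Let $\zeta=\ln\det(U^\dagger XU)$, and let $\zeta^*$ be the maximum of $\lfloor e^B\rfloor$ independent copies. Put
$$\Lambda_j=\ln\mathrm Ee^{j\zeta},\qquad b_j=\Lambda_{j+1}-\Lambda_j,\qquad \gamma=\ln(m+1).$$
Identity (1) gives $s_{j+1,m}s_{j-1,m}\le s_{j,m}^2$. So, by convexity and (U3), for $j\ge1$,
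$$0\le b_j-b_{j-1}\le\sum_h\ln\frac{(j+h)^2}{(j+h)^2-1}\le\ln\frac{j+m}j\le\gamma.$$

We next bound $b_0-\mathrm E\zeta$. Diagonalize $X$. The Cauchy–Binet formula writes $e^\zeta$ as a nonnegative combination of the squared moduli of the $m\times m$ minors of $U$. Each of these is distributed as $e^\xi$ in (U2). Concavity of the logarithm gives
$$b_0-\mathrm E\zeta\le\ln\mathrm Ee^\xi-\mathrm E\xi=\sum_h\Bigl[\frac1h-\ln\Bigl(1+\frac1h\Bigr)\Bigr]\le\sum_{i=1}^m\frac1i\le1+\gamma.$$
Markov's inequality gives $\mathrm E(\zeta-b_0)_+\le1$. Hence $\mathrm E(b_0-\zeta)_+\le2+\gamma$.

Let $J_j=jb_j-\Lambda_j$. This sequence is nondecreasing, with $J_0=0$. For $j\ge1$, tilt the law of $\zeta$ by $e^{j\zeta}$. Markov's inequality for $e^{\pm\zeta}$ places $\zeta$ in $[b_{j-1}-2,\,b_j+2]$ with tilted probability at least $1-2e^{-2}>2/3$. Therefore
$$\Pr\{\zeta\ge b_{j-1}-2\}\ge\tfrac23e^{-J_j-2j}.$$

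Let $p\ge0$ be the largest integer with $J_p+2p\le B$. Choosing $k=p+1$ in the definition of $F$ gives $F(X)\le b_{p+1}+2$. If $p=0$, the claim follows from $\mathrm E\zeta^*\ge b_0-1-\gamma$.

If $p\ge1$, then for $1\le j\le p$,
$$\Pr\{\zeta^*<b_{j-1}-2\}\le\exp\bigl(-e^{2(p-j)}/3\bigr).$$
These bounds sum to less than $1$. Telescoping over the levels $b_{j-1}-2$ gives
$$\mathrm E(b_{p-1}-2-\zeta^*)_+\le\gamma+\mathrm E(b_0-\zeta)_+\le2\gamma+2.$$
Since $b_{p+1}\le b_{p-1}+2\gamma$, we conclude that $F(X)-\mathrm E\zeta^*\le4\gamma+6$. ∎

### F. Proof of Theorem 4

Here constants depend on $\tau$, and $S$ is large. Since $\rho$ is fixed, the event $\mathcal G_0^c$ contributes $o(1)$ to every expectation below.

*On/off strategies.* Let $\mu=\mathrm E\operatorname{tr}M/m$, and put $g_i(p)=\ln(1+pw_i)-(1-\mu)p/P$. If $\Sigma$ is $p$ times a projection of rank $s$, interlacing gives
$$f(H,\Sigma)-\frac{1-\mu}P\operatorname{tr}\Sigma\le\sum_{i\le\min(s,m)}g_i(p).$$
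On $\mathcal G_0$, for large $S$, each $g_i$ is positive on $[P/2,2P]$. Its values at both endpoints are below $g_i(P)$, so by concavity $g_i\le g_i(P)$ outside this interval. Inside the interval, use the tangent to $\sum_{i\le m}g_i$ at $P$. In both cases the right side is at most
$$\sum_{i\le m}g_i(P)+|\operatorname{tr}M-m\mu|.$$
By (R3), $C_{\rm on}^*\le C_{\rm bf}+o(m)$.

*A better codebook.* Put $A=(PW)^{-1}$, $\bar a=\operatorname{tr}A/m$ and $A_0=A-\bar aI$. On $\mathcal G_0$ we have $\|A\|\lesssim1/S$ and
$$\ln\det(I+A)\le m\ln(1+\bar a)-c\|A_0\|_F^2.\tag{15}$$
The Marchenko–Pastur law is not a point mass, so $\mathrm E[\|A_0\|_F^2;\mathcal G_0]\gtrsim m/S^2$ for large $m$.

Let $\eta=\varepsilon/S$, with $\varepsilon$ a small constant. Take two $\eta$-nets in operator norm:

- a net of rank $m$ projections $QQ^\dagger$, of size $(O(1)/\eta)^{2m\nu}$ [21];
- a net of traceless Hermitian $m\times m$ matrices $\widehat A$ of norm $O(1/S)$, of size $(O(1)/\varepsilon)^{m^2}$.

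The codewords $\Sigma=PQ(I-\widehat A)Q^\dagger$ are positive semidefinite and have trace $\rho$. For large $K_1$, there are at most $e^B$ of them.

On $\mathcal G_0$, choose $Q$ with $\|QQ^\dagger-UU^\dagger\|\le\eta$. Write $U^\dagger Q=T^{1/2}V$, with $V$ unitary and $(1-\eta^2)I\le T\le I$. Then choose $\widehat A$ within $\eta$ of $V^\dagger A_0V$. This gives
$$A+U^\dagger\Sigma U/P=(1+\bar a)I+E_1+E_2,$$
where $\operatorname{tr}E_1=0$, $\|E_1\|\le\eta$ and $\|E_2\|\lesssim\eta^2$. Consequently,
$$f(H,\Sigma)\ge\ln\det(PW)+m\ln(1+\bar a)-O(m\eta^2).$$
Compare this with (15), using $\ln\det(I+PW)=\ln\det(PW)+\ln\det(I+A)$. For small $\varepsilon$, we obtain $C\ge C_{\rm bf}+cm/S^2-o(m)$. Since $S\to\tau\rho$, the theorem follows. ∎
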